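\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mrH}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{The integral Hodge/Tate conjecture for the product of an arbitrary variety with a bielliptic or Enriques surface}
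\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all algebraic cohomology classes on the product of an arbitrary smooth projective variety $X$ with a very general bielliptic or Enriques surface: they are the sums of external products of algebraic classes. This gives a formula for the cokernel of the cycle class map in every codimension, in any characteristic other than $2$. It also classifies the complex varieties $X$ such that taking the product with $X$ preserves the integral Hodge conjecture. They are the varieties whose whole integral cohomology is algebraic, and for every other $X$ the conjecture fails on the product with a bielliptic surface. If $X$ is defined over $\bar\Q$, this surface can be chosen over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective complex variety. A class in $\mrH^{2i}(X,\Z)$ is an \emph{integral Hodge class} if its image in $\mrH^{2i}(X,\C)$ has type $(i,i)$. Classes of algebraic cycles have this property, and so do all torsion classes.

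\begin{conj}[Integral Hodge Conjecture for $X$]\label{IHC}
Every integral Hodge class on $X$ is the class of an algebraic cycle with integer coefficients.
\end{conj}

This holds for curves and surfaces. It is false in general, by the examples of Atiyah and Hirzebruch \cite{AH} and of Koll\'ar \cite{Kol}, so the problem is to find out for which varieties it holds. For instance, it has recently been disproved for very general abelian varieties of dimension at least four \cite{EGFS}, and proved for one-cycles on rationally connected varieties, see \cite{TX}.

Products are a source of particularly simple counterexamples. Benoist and Ottem \cite{BO} found the product of an Enriques surface with a very general curve of positive genus. Colliot-Th\'el\`ene \cite{CT} treated products with a very general elliptic curve by means of unramified cohomology. Shen \cite{Shen} replaced the curve by a very general hypersurface of odd dimension. Kok \cite{Kok} explained this through refined unramified cohomology and extended it to characteristic different from $2$. Each of these results exhibits non-algebraic classes on products of a particular kind. They leave open which varieties can occur as a factor in a counterexample whose other factor satisfies the conjecture. We answer this completely.

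\begin{theorem}\label{intro classification}
For a smooth projective complex variety $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item The group $\mrH^\ast(X,\Z)$ is generated by classes of algebraic cycles.
\item Conjecture \ref{IHC} holds for $X\times Y$ whenever it holds for $Y$.
\item Conjecture \ref{IHC} holds for $X\times S$ for every smooth projective surface $S$.
\item Conjecture \ref{IHC} holds for $X\times S$, where $S=(E\times F)/(\Z/2)$ is a very general bielliptic surface.
\end{enumerate}
\end{theorem}

Nothing is assumed about $X$. It may be rigid, and its cohomology may be torsion free and concentrated in even degrees. The theorem produces a counterexample from every K3 surface, every abelian variety and every variety with a non-zero Hodge number $h^{p,q}$, $p\neq q$. Here ``very general'' means that the parameters of $S$ are algebraically independent over a countable field of definition of $X$. In particular, a single surface $S$ serves for all $X$ defined over $\bar\Q$.

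Theorem \ref{intro classification} comes from a computation of the image of the cycle class map. Let $X$ be smooth and projective over an algebraically closed field $k$ with $\mathrm{char}(k)\neq2$, and let $\ell\neq\mathrm{char}(k)$ be a prime. Write $A^i(X)$ and $C^i(X)$ for the image and the cokernel of
\[
\CH^i(X)\otimes\Z_\ell\to\mrH^{2i}(X,\Z_\ell(i)).
\]
Non-zero torsion in $C^i(X)$ contradicts Conjecture \ref{IHC} if $k=\C$. It contradicts the integral Tate conjecture if $k$ is the algebraic closure of a finitely generated field \cite[\S2.2]{Kok}.

Let $S$ be the generic bielliptic surface or the generic Enriques surface over $k$, as in Definition \ref{generic surfaces}. It is defined over an algebraically closed extension $K$ of $k$. Put $(b_1,b_2,t)=(2,2,2)$ in the bielliptic case and $(b_1,b_2,t)=(0,10,1)$ in the Enriques case. If $\ell$ is odd, replace $t$ by $0$.

\begin{theorem}\label{intro Kunneth}
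For every smooth projective variety $X$ over $k$, the external product
\[
A^\ast(X)\otimes A^\ast(S)\to A^\ast(X_K\times S)
\]
is surjective. For every $i$ there is an isomorphism
\begin{align*}
C^i(X_K\times S)\cong{}& C^i(X)\oplus C^{i-1}(X)^{\oplus b_2}\oplus C^{i-2}(X)\oplus\big(\mrH^{2i-1}(X,\Z_\ell)\oplus\mrH^{2i-3}(X,\Z_\ell)\big)^{\oplus b_1}\\
&\oplus\left(\frac{\mrH^{2i-2}(X,\Z/2)}{\text{algebraic classes}}\oplus\mrH^{2i-3}(X,\Z/2)\right)^{\oplus t}.
\end{align*}
\end{theorem}

Thus every non-algebraic class in $\mrH^\ast(X,\Z/2)$, of even or odd degree, gives a non-algebraic torsion class on the product. Over number fields, transcendental parameters can be avoided.

\begin{theorem}\label{intro number field}
Suppose that $X$ is defined over $\bar\Q$ and does not satisfy condition (i) of Theorem \ref{intro classification}. Then Conjecture \ref{IHC} fails for $X\times S$ for some bielliptic surface $S$ defined over $\Q$.
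\end{theorem}

Finally, the same method shows that the rational Hodge conjecture is equivalent to a statement about torsion classes on products with surfaces (Corollary \ref{HC torsion}).

The proofs degenerate the surface and leave $X$ untouched. An algebraic cycle on $X\times S$ acts as a correspondence from $\mrH^\ast(S,\Z/2)$ to $\mrH^\ast(X,\Z/2)$. One degeneration shows that it kills $\mrH^1$. A different degeneration shows that it maps $\mrH^2$ to algebraic classes. Together with the Bockstein operator, these two facts determine its integral class.

The specialization arguments build on earlier ones. Proposition \ref{coniveau specialization} is a form of the argument of Gabber \cite{Gabber} and Colliot-Th\'el\`ene \cite{CT}, extended to higher coniveau in \cite[\S5.2]{Kok}. The idea of extending the Brauer class of an Enriques surface across a degeneration with ruled components is due to Schreieder \cite{Sch2}. He and Alexandrou \cite{Alex} used it to show that certain external products of cycles are non-zero. Degenerations of the kind used here are classical, see \cite{Mor}. What is new is the determination of \emph{all} algebraic classes on the product, and the classification that follows from it.

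\subsection*{Structure of the paper}
Section \ref{preliminaries} fixes notation and describes the surfaces. Section \ref{specialization} contains the two specialization arguments, which we apply to the surfaces in Section \ref{degenerations}. The theorems above are proved in Section \ref{main section}. Section \ref{closing remarks} gives further consequences and states the limits of the results.

\section{Preliminaries}\label{preliminaries}

\subsection{Cohomology and Correspondences}
Varieties are irreducible, and all fields have characteristic different from $2$. We use \'etale cohomology with coefficients $\Lambda=\Z_\ell$ or $\Z/n$, where $\ell$ and $n$ are invertible on the base. Over $\C$ we also use singular cohomology with coefficients in $\Z$. All our base rings are strictly henselian, so we fix roots of unity and omit Tate twists.

For $X$ smooth and projective over an algebraically closed field, $A^i(X,\Lambda)\subseteq\mrH^{2i}(X,\Lambda)$ is the submodule generated by cycle classes. Its elements are called \emph{algebraic}. Cohomology does not change under an extension of algebraically closed fields. Neither does $A^i(X,\Lambda)$, because a cycle over the larger field can be spread out and specialized.

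If $Y$ is also smooth and projective, a class $\Gamma\in\mrH^m(X\times Y,\Lambda)$ defines maps
\[
\Gamma_\ast\colon\mrH^j(Y,\Lambda)\to\mrH^{m+j-2\dim Y}(X,\Lambda),\qquad \Gamma_\ast y=\pr_{X\ast}(\Gamma\cup\pr_Y^\ast y).
\]
An integral class acts on cohomology with finite coefficients through its reduction. Its action modulo $2$ commutes with the Bockstein operator $\beta$ of the sequence $0\to\Z/2\to\Z/4\to\Z/2\to0$.

We write $N^c\mrH^m(X,\Z/n)$ for the classes that vanish outside a closed subset of codimension at least $c$. In the notation of \cite{Sch1}, this is the kernel of the map to $\mrH^m(F_{c-1}X,\Z/n)$. By purity,
\begin{equation}\label{purity}
N^c\mrH^{2c}(X,\Z/n)=A^c(X,\Z/n),\qquad N^c\mrH^m(X,\Z/n)=0\quad\text{for }m<2c.
\end{equation}

\subsection{The Surfaces}

\subsubsection{Quotients of products of curves}\label{quotients}
Let $\Z/n$ act faithfully on a smooth projective curve $C$, with quotient $\P^1$ and with at least three fixed points $c_1,c_2,c_3$. Let it act on an elliptic curve $F$ by translation by a point $e$ of order $n$. The diagonal action is free. Consider
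\[
q\colon S=(C\times F)/(\Z/n)\to B=F/\langle e\rangle .
\]
The images $D_a$ of the curves $\{c_a\}\times F$ are disjoint sections of $q$. The divisors $nD_a$ are fibres of $S\to\P^1$, so they are linearly equivalent. Let $\eta$ be the class of $D_1-D_2$, which is killed by $n$. Let $u\in\mrH^1(S,\Z/n)=\Pic(S)[n]$ correspond to $D_1-D_3$. Then
\begin{equation}\label{chi}
q_\ast(\eta\cup u)=u|_{D_1}-u|_{D_2}=:\chi\in\mrH^1(B,\Z/n)
\end{equation}
corresponds to the normal bundle of $D_1$. This bundle is associated with the cover $F\to B$ through the faithful character $T_{c_1}C$. Hence $\chi$ has order $n$.

\subsubsection{Bielliptic surfaces}\label{bielliptic}
In this paper a \emph{bielliptic surface} is the case $n=2$ of the construction above in which $C=E$ is an elliptic curve with the involution $-1$.

Let $\sigma\colon B\to S$ be the section $D_1$. It splits the Leray spectral sequence of $q$, so
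\[
\mrH^m(S,\Z_\ell)=q^\ast\mrH^m(B,\Z_\ell)\oplus\sigma_\ast\mrH^{m-2}(B,\Z_\ell)\oplus\mrH^{m-1}(B,R^1q_\ast\Z_\ell).
\]
The sheaf $R^1q_\ast\Z_\ell$ is the sum of two copies of the sign local system of $F\to B$. For odd $\ell$ this local system has no cohomology, since translations act trivially on $\mrH^\ast(F,\Z_\ell)$. For $\ell=2$ its cohomology is that of the group $\Z_2^2$, with one generator acting by $-1$ and the other trivially. This is $\Z/2$ in degrees $1$ and $2$, and zero otherwise. So for $\ell=2$ the last summand is $(\Z/2)^2$ when $m=2,3$, and it is zero in all other cases.

An isogeny $\varphi\colon E'\to E$ of degree $2$ gives an \'etale double cover $(E'\times F)/(\Z/2)\to S$. We write $u_\varphi\in\mrH^1(S,\Z/2)$ for its class. The classes $u_\varphi$ restrict to the three non-zero elements of $\mrH^1(E,\Z/2)$. By the Leray--Hirsch theorem,
\begin{equation}\label{Leray Hirsch}
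\mrH^\ast(S,\Z/2)\text{ is generated as an }\mrH^\ast(B,\Z/2)\text{-module by }1,\text{ the }u_\varphi\text{ and }[D_1].
\end{equation}

\subsubsection{Enriques surfaces}\label{Enriques}
Let $\iota(x:y)=(x:-y)$ be the involution of $\P^5$, where $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$. For ternary quadratic forms $f_a,g_a$, consider
\begin{equation}\label{three quadrics}
Y=\{f_a(x)+g_a(y)=0,\ a=0,1,2\}\subseteq\P^5.
\end{equation}
For general forms, $Y$ is a K3 surface on which $\iota$ acts freely, and $S=Y/\iota$ is an Enriques surface. The general complex Enriques surface arises in this way \cite[Chapter VIII]{Bea}.

We use the following standard facts, see \cite{CD} or \cite[\S4.2]{Kok}. We have $\Pic(S)\cong\Z^{10}\oplus\Z/2$, and
\[
\mrH^1(S,\Z_\ell)=0,\qquad\mrH^2(S,\Z_\ell)=\Pic(S)\otimes\Z_\ell,\qquad\mrH^3(S,\Z_\ell)\cong\Z_\ell/2.
\]
The group $\mrH^1(S,\Z/2)$ is generated by the class $w$ of $Y\to S$. The subgroup $A^1(S,\Z/2)$ has index $2$ in $\mrH^2(S,\Z/2)$.

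\medskip
We write $E_\lambda$ for the Legendre curve $y^2=x(x-1)(x-\lambda)$.

\begin{definition}\label{generic surfaces}
Let $k$ be algebraically closed. The \emph{generic bielliptic surface} over $k$ is given by $E=E_\lambda$, $F=E_\mu$ and $e=(0,0)$, where $\lambda,\mu$ are independent variables. The \emph{generic Enriques surface} over $k$ is given by \eqref{three quadrics}, where the $36$ coefficients are independent variables. In both cases, $K$ is an algebraic closure of the field generated over $k$ by these variables.
\end{definition}

\section{Two Specialization Arguments}\label{specialization}
In this section $R$ is a complete discrete valuation ring with algebraically closed residue field $\kappa$, and $2n$ is invertible in $R$. Mixed characteristic is allowed. Let $\Omega$ be an algebraic closure of the fraction field. To \emph{enlarge} $R$ means to replace it by its normalization in a finite extension inside $\Omega$. This does not change $\kappa$.

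Let $\mathcal X$ be smooth and projective over $R$, with connected fibres. Smooth and proper base change identify
\[
\mrH^\ast(X_\Omega,\Z/n)=\mrH^\ast(\mathcal X,\Z/n)=\mrH^\ast(X_\kappa,\Z/n).
\]

\subsection{Classes That Extend over a Proper Model}

\begin{prop}\label{cycle specialization}
Let $\mathcal S$ be flat and projective over $R$, such that $S_\Omega$ is a smooth variety. Let $y\in\mrH^j(\mathcal S,\Z/n)$, and let $\Gamma$ be an algebraic class on $X_\Omega\times S_\Omega$.
\begin{enumerate}[(a)]
\item If $y$ vanishes on each irreducible component of $S_\kappa$, then $\Gamma_\ast y=0$.
\item Suppose that $S_\kappa$ is a variety with a projective resolution $\nu\colon\widetilde S\to S_\kappa$ that is an isomorphism outside finitely many points of $S_\kappa$. If $\nu^\ast y$ is algebraic, then $\Gamma_\ast y$ is algebraic on $X_\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\Gamma$ is the class of a subvariety $Z$ of dimension $d$. After enlarging $R$, it is defined over the fraction field. Its closure $\mathcal Z\subseteq\mathcal X\times_R\mathcal S$ is flat and proper over $R$. Let $\sum m_aZ_a$ be the cycle of the special fibre of $\mathcal Z$.

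The trace map of $\mathcal Z/R$ is a morphism of sheaves with values in $\Z/n$, and it commutes with base change \cite[XVIII, Th\'eor\`eme 2.9]{SGA4}. So for all $x\in\mrH^{2d-j}(\mathcal X,\Z/n)$ we have
\begin{equation}\label{trace formula}
\int_{X_\Omega}x\cup\Gamma_\ast y=\int_Zx\times y=\sum_am_a\int_{Z_a}x\times y.
\end{equation}
Each $Z_a$ maps into a component of $S_\kappa$. In case (a) the right-hand side is therefore zero, and $\Gamma_\ast y=0$ by Poincar\'e duality.

In case (b), each $Z_a$ is the birational image of a subvariety $\widetilde Z_a\subseteq X_\kappa\times\widetilde S$. Indeed, if $Z_a$ maps to a point of $S_\kappa$, choose a preimage of this point. Otherwise take the strict transform. Now \eqref{trace formula} and Poincar\'e duality give $\Gamma_\ast y=\sum m_a[\widetilde Z_a]_\ast\nu^\ast y$, which is algebraic.
\end{proof}

\subsection{Coniveau on a Product with an Elliptic Curve}
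Let $B$ be an elliptic curve over $\Omega$ whose $j$-invariant is not integral. Enlarge $R$ so that $B$ is defined over the fraction field, has multiplicative reduction, and has all its $n$-torsion rational. Let $\mathcal N$ be the N\'eron model and $\mathcal G\subseteq\mathcal N$ its identity component. Then $\mathcal G_\kappa\cong\G_m$.

Multiplication by $n$ makes $[n]^{-1}\mathcal G\to\mathcal G$ a torsor under the constant group $\mathcal N[n]$. Since $\mrH^1(B,\Z/n)=\Hom(B[n],\Z/n)$, every class in $\mrH^1(B,\Z/n)$ extends to $\mathcal G$. The extension is unique, because $\mathcal G$ is normal and has a section over $R$. Restriction to the special fibre defines
\[
\partial\colon\mrH^1(B,\Z/n)\to\mrH^1(\G_m,\Z/n)=\Z/n.
\]
This map is dual to the inclusion $\G_m[n]\subseteq\mathcal N_\kappa[n]$, so it is surjective. By Poincar\'e duality there is a class $v_0\in\mrH^1(B,\Z/n)$ of order $n$ with $\partial(v)=\int_Bv\cup v_0$ for all $v$.

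\begin{prop}\label{coniveau specialization}
If $\gamma\in N^c\mrH^m(X_\Omega\times B,\Z/n)$, then $\gamma_\ast v_0\in N^c\mrH^{m-1}(X_\kappa,\Z/n)$.
\end{prop}
\begin{proof}
Let $v_1,v_2$ be a basis of $\mrH^1(B,\Z/n)$. By the K\"unneth formula,
\[
\gamma=a_0\times1+a_1\times v_1+a_2\times v_2+a_3\times[0].
\]
Every factor extends over $R$, so the same formula defines a class $\tilde\gamma$ on $\mathcal X\times_R\mathcal G$. Its restriction to $X_\kappa\times\G_m$ is
\[
\gamma_0=a_0\times1+a\times(z),\qquad a=\partial(v_1)a_1+\partial(v_2)a_2=\gamma_\ast v_0,
\]
where $(z)$ is the Kummer class of the coordinate of $\G_m$.

Let $W$ be a closed subset of codimension at least $c$ outside which $\gamma$ vanishes. Enlarge $R$, and base change $\mathcal G$ and $\tilde\gamma$ accordingly. We can arrange that $W$ is defined over the fraction field and that $\tilde\gamma$ vanishes on the generic fibre of $\mathcal U=(\mathcal X\times_R\mathcal G)\setminus\overline W$. The special fibre $i\colon\mathcal U_\kappa\to\mathcal U$ is a smooth principal divisor. By the Gysin sequence, $\tilde\gamma|_{\mathcal U}$ lies in the image of $i_\ast$. The normal bundle is trivial, so $i^\ast i_\ast=0$. Hence $\gamma_0$ vanishes outside $W_0=\overline W_\kappa$. As $\overline W$ is flat over $R$, the set $W_0$ has codimension at least $c$ in $X_\kappa\times\G_m$.

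Intersect the closure of $W_0$ in $X_\kappa\times\A^1$ with $X_\kappa\times\{0\}$, and call the result $W_1$. No component of the closure lies in $X_\kappa\times\{0\}$, so $W_1$ has codimension at least $c$ in $X_\kappa$. The residue of $\gamma_0$ along $X_\kappa\times\{0\}$ is $\pm a$. Residues commute with restriction to open subsets, so $a$ vanishes outside $W_1$.
\end{proof}

\begin{cor}\label{generic elliptic}
Let $X$ be a smooth projective variety over an algebraically closed field $k$. Let $B$ be an elliptic curve with invariant $j$ over an algebraic closure $K$ of the rational function field $k(j)$.
\begin{enumerate}[(a)]
\item If $\gamma\in N^c\mrH^{2c+1}(X_K\times B,\Z/n)$, then $\gamma_\ast\mrH^1(B,\Z/n)\subseteq A^c(X,\Z/n)$.
\item If $\Gamma$ is an algebraic class on $X_K\times B$, then $\Gamma_\ast\mrH^1(B,\Lambda)=0$ for $\Lambda=\Z/n$ and $\Lambda=\Z_\ell$.
\end{enumerate}
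\end{cor}
\begin{proof}
Let $M\subseteq\mrH^1(B,\Z/n)$ consist of the $v$ such that $\gamma_\ast v\in N^c\mrH^\ast(X,\Z/n)$ for all $c$ and all $\gamma\in N^c\mrH^\ast(X_K\times B,\Z/n)$. Apply Proposition \ref{coniveau specialization} to $R=k[[1/j]]$ and $\mathcal X=X_R$. It shows that $M$ contains an element of order $n$.

Choose a model of $B$ over $k(j)$. The group $\mathrm{Aut}(K/k(j))$ preserves coniveau on $X_K\times B$ and acts trivially on $\mrH^\ast(X_K,\Z/n)$. So it preserves $M$. By Igusa's theorem \cite{Igusa}, its image in $\mathrm{Aut}(\mrH^1(B,\Z/n))$ generates $\mathrm{SL}_2(\Z/n)$ together with $-1$. Hence $M=\mrH^1(B,\Z/n)$. Both claims now follow from \eqref{purity}, after passing to the limit when $\Lambda=\Z_\ell$.
\end{proof}

\section{Degenerations of the Surfaces}\label{degenerations}
The goal of this section is the following statement.

\begin{prop}\label{key}
Let $X$ be a smooth projective variety over $k=\bar k$, and let $S$ be the generic bielliptic or the generic Enriques surface over $k$. Every algebraic class $\Gamma$ on $X_K\times S$ satisfies
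\begin{enumerate}[(a)]
\item $\Gamma_\ast\mrH^1(S,\Z/2)=0$;
\item $\Gamma_\ast\mrH^2(S,\Z/2)\subseteq A^\ast(X,\Z/2)$.
\end{enumerate}
\end{prop}

The ring $R=k[[s]]$ has infinite transcendence degree over $k$. So we can send any transcendence basis of $K/k$ to algebraically independent power series with prescribed constant terms. This embeds $K$ in $\Omega$. In this way $S$ degenerates to any chosen value of its parameters, and we can apply Section \ref{specialization} with $\mathcal X=X_R$.

\subsection{Bielliptic Surfaces}

\begin{lemma}\label{Klein}
Let $R$ and $\mathcal X$ be as in Section \ref{specialization}, and let $\lambda',\mu$ be non-zero elements of the maximal ideal of $R$. Put $E'=E_{\lambda'}$ and $F=E_\mu$, with the $2$-torsion points $e'=(0,0)$ and $e=(0,0)$. Let $\varphi\colon E'\to E=E'/\langle e'\rangle$, and let $S$ be the bielliptic surface given by $E$, $F$ and $e$. Then $\Gamma_\ast u_\varphi=0$ for every algebraic class $\Gamma$ on $X_\Omega\times S_\Omega$.
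\end{lemma}
\begin{proof}
Enlarge $R$ so that $\lambda'$ and $\mu$ have valuation at least $2$. If $\mu$ has valuation $m$, the special fibre of the minimal regular model $\mathcal F$ of $F$ is a polygon with $2m$ sides. The point $e$ reduces to the node of the Weierstrass model, so it has order $2$ in the component group. Translation by $e$ therefore sends each side to the opposite side, which is disjoint from it. The same holds for $e'$ and the minimal regular model $\mathcal E'$ of $E'$.

Let $G\cong(\Z/2)^2$ act on $\mathcal E'\times_R\mathcal F$ through
\[
(a,b)\mapsto(-a,b+e)\quad\text{and}\quad(a,b)\mapsto(a+e',b).
\]
Each non-trivial element acts on at least one factor by translation by $e$ or $e'$. So it sends every component of the special fibre to a disjoint component. It follows that $G$ acts freely, and that each component maps isomorphically onto a component of the special fibre of $\mathcal S=(\mathcal E'\times_R\mathcal F)/G$.

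The scheme $\mathcal S$ is a flat projective model of $S$. The class $u_\varphi$ comes from the $G$-torsor $\mathcal E'\times_R\mathcal F\to\mathcal S$, which we have just seen is trivial over each component. Proposition \ref{cycle specialization}(a) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for the bielliptic surface]
The field $K$ is an algebraic closure of $k'(j(B))$, where $k'=\overline{k(\lambda)}$. So Corollary \ref{generic elliptic} applies to $X_{k'}$ and $B$. We also write $q$ for the map $X_K\times S\to X_K\times B$. We may assume that $\Gamma$ is the class of a subvariety $Z$ of codimension $i$.

(a) For $v\in\mrH^1(B,\Z/2)$ we have $\Gamma_\ast q^\ast v=(q_\ast\Gamma)_\ast v=0$ by Corollary \ref{generic elliptic}(b). Next let $\varphi\colon E'\to E$ be an isogeny of degree $2$. The pair $(E',\ker\varphi)$ is isomorphic to $(E_{\lambda'},\langle(0,0)\rangle)$ for some $\lambda'\in K$, and $\lambda',\mu$ form a transcendence basis of $K/k$. Send both to power series without constant term. Lemma \ref{Klein} gives $\Gamma_\ast u_\varphi=0$. By \eqref{Leray Hirsch}, these classes span $\mrH^1(S,\Z/2)$.

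(b) By \eqref{Leray Hirsch}, the group $\mrH^2(S,\Z/2)$ is spanned by divisor classes and by the classes $u_\varphi\cup q^\ast v$. Divisor classes are sent to algebraic classes. For the others, the projection formula gives
\[
\Gamma_\ast(u_\varphi\cup q^\ast v)=\gamma_\ast v,\qquad\gamma=q_\ast(\Gamma\cup u_\varphi)\in\mrH^{2i-1}(X_K\times B,\Z/2).
\]
The class $\gamma$ vanishes outside $q(Z)$, which has codimension at least $i-1$. So $\gamma_\ast v$ is algebraic by Corollary \ref{generic elliptic}(a).
\end{proof}

\subsection{Enriques Surfaces}
For part (b) we let the involution acquire exactly one fixed point. Put $p=(1:0:\dots:0)\in\P^5$.

\begin{lemma}\label{Coble}
Let $Y_0\subseteq\P^5_k$ be the intersection of three general quadrics $f(x)+g(y)$ through $p$. Put $S_0=Y_0/\iota$, and let $U$ be the complement of the image of $p$.
\begin{enumerate}[(a)]
\item The surface $Y_0$ has an ordinary double point at $p$. It has no other singular point, and $\iota$ has no other fixed point on it.
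\item The surface $S_0$ is rational.
\item The $2$-torsion line bundle $\mathcal L_0$ on $U$ given by the \'etale cover $\pi\colon Y_0\setminus\{p\}\to U$ is not a square in $\Pic(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The fixed locus of $\iota$ consists of the planes $x=0$ and $y=0$. Three general conics have no common point, and three general conics through $p$ meet only in $p$. So $p$ is the only fixed point on $Y_0$.

Let $z=(x:y)$ with $x,y\neq0$. The differentials at $z$ of our quadratic forms fill a space of dimension $6$ if $(x_1,x_2)\neq0$. They fill a space of dimension $5$ on the three-dimensional locus $x_1=x_2=0$. In both cases, vanishing at $z$ is a non-trivial linear condition on the differential. So the triples of forms that vanish at $z$ with linearly dependent differentials have codimension $3+3>5$ in the first case, and $3+2>3$ in the second. Hence $Y_0$ is a smooth surface away from $p$.

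After a linear change of the three equations, two of them have differentials $dx_1$ and $dx_2$ at $p$. The third is $f(x_1,x_2)+g(y)$ with $g$ non-degenerate. On the threefold defined by the first two, $y_0,y_1,y_2$ are local coordinates, and $x_1,x_2$ vanish to order at least two. So $p$ is an ordinary double point with tangent cone $g=0$.

(b) The blow-up $\widetilde Y$ of $Y_0$ at $p$ is a K3 surface. Since $\iota$ acts by $-1$ on the tangent space at $p$, its fixed locus on $\widetilde Y$ is the exceptional conic $Q$. So $\widetilde S=\widetilde Y/\iota$ is smooth, and $\omega_{\widetilde S}$ pulls back to $\mathcal O(-Q)$. Hence all plurigenera of $\widetilde S$ vanish. Also, $\mrH^1(\widetilde S,\mathcal O)$ is a summand of $\mrH^1(\widetilde Y,\mathcal O)=0$. By Castelnuovo's criterion, which holds in every characteristic, $\widetilde S$ is rational.

(c) The group $\Pic(\widetilde Y)$ is torsion free, and $Q$ is primitive in it because $Q^2=-2$. So $\Pic(Y_0\setminus\{p\})=\Pic(\widetilde Y)/\Z Q$ is torsion free. Suppose that $M^{\otimes2}\cong\mathcal L_0$. Then $\pi^\ast M$ is torsion, hence trivial. Taking norms shows that $\mathcal L_0\cong M^{\otimes 2}$ is trivial. As the units on $U$ are constant, $\pi$ is then a split cover. This is absurd, because $Y_0\setminus\{p\}$ is connected.
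\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for the Enriques surface]
In each of the two degenerations below, the equations \eqref{three quadrics} define a flat complete intersection $\mathcal Y\subseteq\P^5_R$. The quotient $\mathcal S=\mathcal Y/\iota$ is a flat projective model of $S$. Its formation commutes with base change, since $2$ is invertible.

(a) Degenerate to the equations $x_a^2=y_a^2$, $a=0,1,2$. The special fibre of $\mathcal Y$ is the union of the eight planes $\{x_a=\pm y_a\}$. Each plane is disjoint from its image under $\iota$. So $\mathcal Y\to\mathcal S$ is \'etale, and it splits over every component of the special fibre. Proposition \ref{cycle specialization}(a) gives $\Gamma_\ast w=0$.

(b) Degenerate to the surface $Y_0$ of Lemma \ref{Coble}. By part (c) of that lemma and the Kummer sequence, $c_1(\mathcal L_0)$ is non-zero in $\mrH^2(U,\Z/2)$. By Poincar\'e duality there is a class $b_0\in\mrH^2_c(U,\Z/2)$ with $\int_Uc_1(\mathcal L_0)\cup b_0=1$. Let $b$ be its image in
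\[
\mrH^2(S_0,\Z/2)=\mrH^2(\mathcal S,\Z/2).
\]
All cohomology classes on the rational surface $\widetilde S$ are algebraic. So $\Gamma_\ast b$ is algebraic by Proposition \ref{cycle specialization}(b).

It remains to show that $b$ is not algebraic on $S$, for then $\mrH^2(S,\Z/2)$ is spanned by $b$ and divisor classes. The cover $\mathcal Y\to\mathcal S$ is \'etale away from $p$. There it defines a $2$-torsion line bundle $\mathcal L$ extending $\mathcal L_0$. Choose a rational section of $\mathcal L$ that is defined and non-zero at the generic point of $S_0$. Let $D$ be its divisor on the generic fibre, and $D_0$ the specialization of $D$. Then $D_0|_U$ represents $\mathcal L_0$. Formula \eqref{trace formula}, with $X$ a point, gives
\[
\int_Db=\int_{D_0}b=\int_Uc_1(\mathcal L_0)\cup b_0=1.
\]
Since $D$ is numerically trivial, $b$ is not a divisor class.
\end{proof}

\section{Application to the Integral Hodge/Tate Conjecture}\label{main section}

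\subsection{The Integral Cohomology of the Product}
Let $S$ be any bielliptic or Enriques surface and $X$ any smooth projective variety, over the same algebraically closed field. The torsion of $\mrH^\ast(S,\Z_\ell)$ is $(\Z/2)^t$ in each of the degrees $2$ and $3$.

Choose a graded complement $L$ of the torsion subgroup. In the bielliptic case take
\[
L=q^\ast\mrH^\ast(B,\Z_\ell)\oplus\sigma_\ast\mrH^\ast(B,\Z_\ell).
\]
In both cases the even part $L^{\mathrm{ev}}$ is algebraic, and the Poincar\'e pairing on $L$ is perfect. Hence
\begin{equation}\label{splitting}
\mrH^\ast(X\times S,\Z_\ell)=\big(\mrH^\ast(X,\Z_\ell)\otimes L\big)\oplus P^\ast,\qquad P^\ast=\{\Gamma\mid\Gamma_\ast L=0\}.
\end{equation}

If $\ell=2$, we make three more choices.
\begin{itemize}
\item Let $\eta_1,\dots,\eta_t$ be a basis of the torsion of $\mrH^2(S,\Z_2)$. These are divisor classes.
\item Let $y_1,\dots,y_t\in\mrH^2(S,\Z/2)$ satisfy $\int_S\eta_a\cup y_b=\delta_{ab}$. They exist because the $\eta_a$ remain independent modulo $2$.
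\item Let $w_1,\dots,w_t\in\mrH^1(S,\Z/2)$ be a basis modulo the image of $L^1$.
\end{itemize}

\begin{lemma}\label{torsion part}
If $\ell$ is odd, then $P^\ast=0$. If $\ell=2$, the map
\[
P^m\to\mrH^{m-2}(X,\Z/2)^{\oplus t}\oplus\mrH^{m-3}(X,\Z/2)^{\oplus t},\qquad\Gamma\mapsto\big((\Gamma_\ast y_a)_a,(\Gamma_\ast w_a)_a\big)
\]
is an isomorphism.
\end{lemma}
\begin{proof}
View $L$ as a complex with zero differential. The cup product gives maps $L\to R\Gamma(S,\Z_\ell)\to L^\vee[-4]$ whose composite is an isomorphism. So $R\Gamma(S,\Z_\ell)=L\oplus T$, where $T$ is the fibre of the second map. A bounded complex of $\Z_\ell$-modules is isomorphic to the sum of its shifted cohomology groups. Hence $T\cong(\Z/2)^t[-2]\oplus(\Z/2)^t[-3]$.

By the K\"unneth formula, $P^\ast$ is the cohomology of $R\Gamma(X,\Z_\ell)\otimes^{\mathbf L}T$. This settles the case of odd $\ell$. For $\ell=2$ it shows that $P^m$ is killed by $2$, and that the source and target of our map are finite groups of the same order. So it suffices to prove injectivity.

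Let $\Gamma$ be in the kernel, and let $M\subseteq\mrH^\ast(S,\Z/2)$ be the kernel of $\Gamma_\ast$. It contains the image of $L$, the $w_a$ and the $y_a$. It is also stable under $\beta$. We check that it is everything.
\begin{itemize}
\item It contains $\mrH^0$, $\mrH^1$ and $\mrH^4$.
\item It contains $\beta\mrH^1$, which is spanned by the reductions of the $\eta_a$. Together with $L^2$ and the $y_a$, these span $\mrH^2$.
\item It contains $\beta\mrH^2$, which together with $L^3$ spans $\mrH^3$.
\end{itemize}
By the K\"unneth formula and Poincar\'e duality over $\Z/2$, the reduction of $\Gamma$ modulo $2$ is zero. So $\Gamma$ is divisible by $2$. Since $P^m$ is a direct summand killed by $2$, we get $\Gamma=0$.
\end{proof}

\subsection{The K\"unneth Formula for Algebraic Classes}

\begin{proof}[Proof of Theorem \ref{intro Kunneth}]
Let $\Gamma\in A^i(X_K\times S)$, and write $\Gamma=\Gamma_L+\Gamma_P$ according to \eqref{splitting}.

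The map $\Gamma_\ast$ sends $L^{\mathrm{ev}}$ to algebraic classes. It also kills the odd part of $L$. In the Enriques case this part is zero. In the bielliptic case, for $v\in\mrH^1(B,\Z_\ell)$,
\[
\Gamma_\ast q^\ast v=(q_\ast\Gamma)_\ast v=0\quad\text{and}\quad\Gamma_\ast\sigma_\ast v=(\sigma^\ast\Gamma)_\ast v=0
\]
by Corollary \ref{generic elliptic}(b). Hence $\Gamma_L\in A^\ast(X)\otimes L^{\mathrm{ev}}$. In particular, $\Gamma_P$ is algebraic.

Suppose that $\ell=2$. By Proposition \ref{key}, we have $(\Gamma_P)_\ast w_a=0$, and $(\Gamma_P)_\ast y_a$ is the reduction of some $\alpha_a\in A^{i-1}(X)$. The class $\sum_a\alpha_a\times\eta_a$ lies in $P^{2i}$, because the $\eta_a$ pair to zero with $L$. It has the same image as $\Gamma_P$ under the map of Lemma \ref{torsion part}. So $\Gamma_P=\sum_a\alpha_a\times\eta_a$.

This proves that the external product is surjective. It also shows that the algebraic classes split along \eqref{splitting}. In the first summand they form $A^\ast(X)\otimes L^{\mathrm{ev}}$. In $P^{2i}$ they correspond to $A^{i-1}(X,\Z/2)^{\oplus t}\oplus0$. The graded pieces of $L$ have ranks $1,b_1,b_2,b_1,1$, and the formula for the cokernel follows.
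\end{proof}

\subsection{The Classification}
We first give the form that applies to the integral Tate conjecture.

\begin{theorem}\label{classification}
Let $X$ be a smooth projective variety over $k=\bar k$, and let $S$ be the generic bielliptic surface over $k$. The following are equivalent.
\begin{enumerate}[(i)]
\item For all $\ell\neq\mathrm{char}(k)$, every class in $\mrH^\ast(X,\Z_\ell)$ is algebraic.
\item For all $\ell\neq\mathrm{char}(k)$ and all $i$, the group $C^i(X_K\times S)$ is torsion free.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Then the odd cohomology of $X$ vanishes. By Poincar\'e duality the even cohomology is torsion free, so $\mrH^\ast(X,\Z/2)$ is algebraic too. Every term in the formula of Theorem \ref{intro Kunneth} vanishes.

Assume (ii). The formula for $\ell=2$ shows that $\mrH^\ast(X,\Z/2)$ is algebraic. In particular, it vanishes in odd degrees. By Nakayama's lemma, $\mrH^\ast(X,\Z_2)$ is algebraic. So the odd Betti numbers of $X$ vanish, and the intersection pairing between cycles of codimension $i$ and cycles of dimension $i$ has rank $b_{2i}(X)$.

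Betti numbers and intersection numbers do not depend on $\ell$. It follows that $\mrH^{\mathrm{odd}}(X,\Z_\ell)$ and the groups $C^i(X)$ are torsion for every $\ell$. They are direct summands of $C^\ast(X_K\times S)$, so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro classification}]
Assume (i). As above, $\mrH^\ast(X,\Z)$ is torsion free, and it has a basis of algebraic classes. By the K\"unneth formula, every integral Hodge class on $X\times Y$ is a sum of products of these classes with integral Hodge classes on $Y$. This gives (ii). Surfaces satisfy Conjecture \ref{IHC}, so (ii) implies (iii). Clearly (iii) implies (iv).

Assume (iv). Descend $X$ to a countable algebraically closed subfield $k\subseteq\C$ over which the parameters of $S$ are algebraically independent. Then $S$ is the base change to $\C$ of the generic bielliptic surface over $k$. A class with a non-zero algebraic multiple is a Hodge class. So by (iv), the cokernel of the integral cycle class map of $X\times S$ is torsion free. By Theorem \ref{classification} and the comparison theorem, the quotient of $\mrH^\ast(X,\Z)$ by the algebraic classes vanishes after tensoring with every $\Z_\ell$. This quotient is finitely generated, so it is zero.
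\end{proof}

For hypersurfaces, the case studied in \cite{Shen} and \cite{Kok}, we get an answer for every smooth member in every dimension.

\begin{cor}
Let $X$ be any smooth complex hypersurface of dimension $m\geq1$ and degree $d$. Let $S$ be a very general bielliptic or Enriques surface. Then Conjecture \ref{IHC} holds for $X\times S$ if and only if $d\leq2$ or $X$ is a cubic surface.
\end{cor}
\begin{proof}
In the listed cases, $\mrH^\ast(X,\Z)$ is algebraic. In all other cases, Griffiths' description of $\mrH^m(X,\C)$ gives a non-zero Hodge number $h^{p,q}$ with $p\neq q$. By Nakayama's lemma, $\mrH^m(X,\Z/2)$ then contains a non-algebraic class. So $C^\ast(X\times S)$ has non-zero $2$-torsion by Theorem \ref{intro Kunneth}.
\end{proof}

\subsection{Number Fields}

\begin{lemma}\label{good prime}
Let $X$ be a smooth projective variety over a number field, such that $\mrH^{2j}(X_\C,\C)$ is not purely of type $(j,j)$. Then there is a place of good reduction and odd residue characteristic such that the geometric reduction $X_\kappa$ has a non-algebraic class in the image of $\mrH^{2j}(X_\kappa,\Z_2)\to\mrH^{2j}(X_\kappa,\Z/2)$.
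\end{lemma}
\begin{proof}
Suppose not. By Nakayama's lemma, $\mrH^{2j}(X_\kappa,\Z_2(j))$ is spanned by cycle classes at all such places. So almost all Frobenius elements act with finite order on $V=\mrH^{2j}(X_{\bar\Q},\Q_2(j))$.

The image of the Galois group in $\mathrm{GL}(V)$ is compact, so it has a torsion free open subgroup. By Chebotarev's theorem, Frobenius elements are dense in this subgroup. Hence the subgroup is trivial, and the image is finite. So all Hodge--Tate weights of $V$ are zero. By the Hodge--Tate decomposition \cite{Fal}, $\mrH^{2j}(X_\C,\C)$ has type $(j,j)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro number field}]
If Conjecture \ref{IHC} fails for $X$, it fails for $X\times S$ for every $S$. So assume that it holds for $X$. Choose a model of $X$ over a number field. Below we pick a place of good reduction over an odd prime $p$. We apply Section \ref{specialization} to the completed maximal unramified extension of the local ring at this place. In each case we find a non-algebraic torsion class.

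\emph{Case 1: there is a non-zero torsion class $a\in\mrH^{2j+1}(X,\Z)$.} Choose $n$ such that $a$ is non-zero modulo $n$, and choose $p\nmid2n$. Let $S$ be a bielliptic surface over $\Q$ with $F=E_p$. Then $j(B)$ is not integral at $p$, so the class $v_0$ is defined. Choose $v\in\mrH^1(B,\Z)$ with $\int_Bv\cup v_0=1$ modulo $n$.

Suppose that the torsion class $a\times q^\ast v$ is algebraic. Then so is its restriction $a\times v$ to $X\times D_1$. By Proposition \ref{coniveau specialization}, the reduction of $a$ lies in $N^{j+1}\mrH^{2j+1}(X_\kappa,\Z/n)=0$. This is a contradiction.

\emph{Case 2: $\mrH^{2j+1}(X,\Z/2)\neq0$ for some $j$.} Let $S$ be as in Lemma \ref{Klein}, with $\lambda'=\mu=p$. The class $u_\varphi$ is non-zero on the fibres of $q$, so we may take $w_1=u_\varphi$. By Lemma \ref{torsion part}, there is a torsion class $\Gamma\in P^{2j+4}$ with $\Gamma_\ast u_\varphi\neq0$. By Lemma \ref{Klein}, it is not algebraic.

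\emph{Case 3: neither of the above holds.} Then $\mrH^{\mathrm{odd}}(X,\Z)=0$. Condition (i) fails and all integral Hodge classes are algebraic, so some $\mrH^{2j}(X,\C)$ is not of type $(j,j)$. By Lemma \ref{good prime}, we can choose the place and a class $x\in\mrH^{2j}(X,\Z)$ whose reduction modulo $2$ is not algebraic on $X_\kappa$.

Let $S$ be a bielliptic surface over $\Q$ with $F=E_p$, and this time with $e=(1,0)$. This point lies in the identity component of the N\'eron model. So $F\to B$ extends to an \'etale double cover of the identity components, with connected special fibre. The class $\chi$ of \eqref{chi} is the class of this cover, so $\int_B\chi\cup v_0=\partial(\chi)=1$.

Suppose that the torsion class $x\times\eta$ is the class of a cycle $Z$ of codimension $j+1$. By \eqref{chi},
\[
\gamma=q_\ast\big((x\times\eta)\cup u\big)=x\times\chi.
\]
This class vanishes outside the image of the support of $Z$, so it lies in $N^j\mrH^{2j+1}(X\times B,\Z/2)$. By Proposition \ref{coniveau specialization} and \eqref{purity}, the class $\gamma_\ast v_0=x\bmod2$ is algebraic on $X_\kappa$. This is a contradiction.
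\end{proof}

\section{Closing Remarks}\label{closing remarks}

\subsection{Torsion Classes and the Rational Hodge Conjecture}
Let $X$ be a smooth projective complex variety. For $n\geq2$, let $C_n$ be the smooth projective model of $y^n=x(x-1)/\big((x-2)(x-3)\big)$. It is a cyclic cover of $\P^1$ with four totally ramified points. Let $S_n$ be the surface of \S\ref{quotients} for $C_n$ and a very general elliptic curve $F$. Let $\eta_n\in\mrH^2(S_n,\Z)$ be its torsion divisor class.

\begin{prop}\label{mod n}
Let $x\in\mrH^{2i}(X,\Z)$. The torsion class $x\times\eta_n$ is algebraic if and only if $x$ is algebraic modulo $n$.
\end{prop}
\begin{proof}
If $x=a+nx'$ with $a$ algebraic, then $x\times\eta_n=a\times\eta_n$. Conversely, suppose that $x\times\eta_n$ is algebraic. As in Case 3 above, $x\times\chi$ lies in $N^i\mrH^{2i+1}(X\times B,\Z/n)$. Since $\chi$ has order $n$, there is a class $v$ with $\int_B\chi\cup v=1$. By Corollary \ref{generic elliptic}(a), the class $(x\times\chi)_\ast v=x\bmod n$ is algebraic.
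\end{proof}

\begin{cor}\label{HC torsion}
The rational Hodge conjecture holds for $X$ in codimension $i$ if and only if there is an $m\geq1$ such that the torsion classes $mx\times\eta_n$ are algebraic for all $n$ and all integral Hodge classes $x\in\mrH^{2i}(X,\Z)$.
\end{cor}
\begin{proof}
The quotient of $\mrH^{2i}(X,\Z)$ by the algebraic classes is finitely generated. So $mx$ is algebraic if and only if it is algebraic modulo every $n$. The Hodge conjecture says that a single $m$ works for all Hodge classes $x$. Now apply Proposition \ref{mod n}.
\end{proof}

\subsection{Several Factors and Refined Unramified Cohomology}
Since $X$ is arbitrary, Theorem \ref{intro Kunneth} can be iterated. Let $S_1,\dots,S_r$ be bielliptic or Enriques surfaces whose parameters together are algebraically independent over $k$. Then the ring of algebraic classes on $X\times S_1\times\dots\times S_r$ is generated by $A^\ast(X)$ and the divisor classes of the $S_a$.

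By \cite[Theorem 7.7]{Sch1}, as recalled in \cite[\S2.2]{Kok}, a smooth projective variety $V$ satisfies
\[
C^i(V)[\ell^r]\cong\frac{\mrH^{2i-1}_{i-2,\mathrm{nr}}(V,\Z/\ell^r)}{\mrH^{2i-1}_{i-2,\mathrm{nr}}(V,\Z_\ell)}.
\]
So Theorem \ref{intro Kunneth} also computes these quotients of refined unramified cohomology groups for all the products above.

\subsection{Limits of the Results}
Some hypothesis on $S$ is necessary in Theorem \ref{intro Kunneth}. For $X=S$, the diagonal does not kill $\mrH^1(S,\Z/2)$, so it is not a sum of external products of algebraic classes. We do not determine which special surfaces are exceptional for a given $X$. We also make no claim about the Chow groups themselves.

In characteristic $p$, our surfaces need transcendental parameters, and we prove nothing about products defined over $\bar\F_p$. Different behaviour is expected there. Schoen \cite{Schoen} showed that the Tate conjecture for divisors on surfaces implies the integral Tate conjecture for one-cycles over $\bar\F_p$, see also \cite{SS}. In contrast, when $X$ is a curve of positive genus, Theorem \ref{intro Kunneth} gives non-algebraic torsion classes of degree $4$ on the threefold $X_K\times S$.

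\end{document}
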